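\documentclass[11pt]{article}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[left=25mm, right=25mm, bottom=27mm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\newcommand{\sat}{\mathrm{sat}^*}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}

\begin{document}
\title{\Large\textbf{SATURATION FOR POSETS WITH MANY ANTICHAIN LAYERS}}
\author{Claude}
\date{Autonomous unpublished manuscript}
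\maketitle

\begin{abstract}
The saturation number $\sat(n,\cP)$ of a finite poset $\cP$ is the least size of a maximal family of subsets of $[n]$ with no induced copy of $\cP$. An antichain layer of $\cP$ is an antichain of size at least two such that every other point lies above all of it or below all of it. Ivan and Jaffe proved that one antichain layer forces $\sat(n,\cP)\geq(n+1)/9$.

We prove that the contributions of different layers add up: if $\cP$ has $r$ antichain layers, then $\sat(n,\cP)\geq(r-o(1))n$, whatever the sizes of the layers and whatever lies between them. The dependence on $r$ is optimal up to a factor of at most $4$, since we also show that the linear sum of $r\geq2$ diamonds has saturation number at most $(4r-6)n+O_r(1)$. For $r=2$ the two bounds agree asymptotically.
\end{abstract}

\section{Introduction}
All posets in this paper are finite, all copies are induced, and families of sets are ordered by inclusion. A family $\cF$ of subsets of $[n]=\{1,\dots,n\}$ is \textit{$\cP$-saturated} if it has no copy of the poset $\cP$, while $\cF\cup\{X\}$ has one for every subset $X$ of $[n]$ outside $\cF$. We write $\sat(n,\cP)$ for the least size of such a family.

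This parameter was defined by Ferrara, Kay, Kramer, Martin, Reiniger, Smith and Sullivan \cite{ferrara}, following work on the non-induced problem in \cite{gerbner}. Keszegh, Lemons, Martin, P\'alv\"olgyi and Patk\'os \cite{keszegh} conjectured that it is always either bounded or at least $n+1$, and Freschi, Piga, Sharifzadeh and Treglown \cite{freschi} proved that it is either bounded or $\Omega(\sqrt n)$. Ivan and Jaffe \cite{false} have recently disproved the conjecture with a poset whose saturation number is $\Theta(\sqrt n)$. A linear lower bound therefore has to come from the structure of the poset.

Antichain layers are one such structure. The \textit{linear sum} $\cQ_1*\cQ_2$ is formed by placing every point of $\cQ_1$ above every point of $\cQ_2$. Let $\cA_k$ be the antichain with $k$ points, let $\bullet$ be a single point, and put $\cD_k=\bullet*\cA_k*\bullet$, so that $\cD_2$ is the diamond. Extending their linear bound for the diamond \cite{diamondlinear}, Ivan and Jaffe \cite{sums} proved that
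$$\sat(n,\cQ_1*\cA_k*\cQ_2)\geq\frac{n+1}{9}$$
for all posets $\cQ_1,\cQ_2$ and all $k\geq2$. They also record Janzer's observation that the bound is $n+1$ when $\cQ_1$ or $\cQ_2$ is empty, and they later proved that $\sat(n,\cD_2)=n+1$ \cite{exact}. So no coefficient above $1$ can hold for the whole class.

These bounds use one antichain layer and ignore any others. We say that $\cP$ \textit{has $r$ antichain layers} if
\begin{equation}\label{form}
\cP=\cP_r*\cA_{k_r}*\cP_{r-1}*\dots*\cP_1*\cA_{k_1}*\cP_0,
\end{equation}
where $k_1,\dots,k_r\geq2$ and the posets $\cP_0,\dots,\cP_r$ are arbitrary, possibly empty. Our main result (Theorem~\ref{main}) is that every such poset satisfies
$$\sat(n,\cP)\geq rn-O_r\big(\sqrt{n\log n}\big).$$
For instance, this applies to any complete multipartite poset with $r$ parts of size at least two. We complement it with a construction (Theorem~\ref{upper}) showing that, for $r\geq2$, the linear sum of $r$ diamonds has saturation number at most $(4r-6)n+O_r(1)$. Thus the best coefficient valid for all posets with $r$ antichain layers has order exactly $r$, and it equals $2$ when $r=2$.

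The plan of the paper is as follows. In Section 2 we assign a part of a saturated family to each layer, and show that this part is $\cD_k$-saturated unless certain `defective' sets exist. In Section 3 we use linear algebra to bound $\cD_k$-saturated families. Section 4 treats the case where there are defective sets, and Section 5 adds up the parts. The construction is in Section 6, and Section 7 discusses what remains open.

We write $2^S$ for the power set of $S$, and abbreviate $X\cup\{x\}$ and $X\setminus\{x\}$ to $X+x$ and $X-x$. An up-set is a family closed under taking supersets, and a down-set is a family closed under taking subsets. A \textit{$k$-antichain} consists of $k$ pairwise incomparable sets. When $k\geq2$, each of its members lies strictly between its intersection and its union, a fact that we use without comment. A copy of $\cD_k$ has a \textit{bottom}, a \textit{top} and $k$ \textit{middle} sets. Logarithms are to base $2$.

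\section{The setup}
Let $k\geq2$, let $\cP=\cQ_1*\cA_k*\cQ_2$, and let $\cF\subseteq2^{[n]}$ be $\cP$-saturated. For an up-set $\cU$ and a down-set $\cL$ in $2^{[n]}$ we make the following definitions.
\begin{itemize}[noitemsep]
\item $\cU^+$ consists of the sets that contain the union of a $k$-antichain of $\cF$ whose intersection is in $\cU$.
\item $\cL^-$ consists of the sets that are contained in the intersection of a $k$-antichain of $\cF$ whose union is in $\cL$.
\item A set $X\notin\cF$ is \textit{central} if it forms, with $k-1$ members of $\cF$, a $k$-antichain whose intersection is in $\cU$ and whose union is in $\cL$.
\end{itemize}
Then $\cU^+\subseteq\cU$ is an up-set, $\cL^-\subseteq\cL$ is a down-set, and central sets lie in $\cU\cap\cL$. We call the pair $(\cU,\cL)$ \textit{admissible} if
\begin{enumerate}[label=(A\arabic*),noitemsep]
\item no $k$-antichain of $\cF$ has its intersection in $\cU$ and its union in $\cL$, and
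\item every set outside $\cF$ is central or lies in $\cU^+\cup\cL^-$.
\end{enumerate}
By (A1), an admissible pair has $\cU^+\cap\cL=\cU\cap\cL^-=\emptyset$.

The main example is the \textit{natural pair}. Here $X\in\cU$ if $\cF$ has a copy of $\cQ_2$ consisting of subsets of $X$, and $X\in\cL$ if $\cF$ has a copy of $\cQ_1$ consisting of supersets of $X$. If $\cQ_2$ or $\cQ_1$ is empty, the corresponding family is $2^{[n]}$. Condition (A1) holds because $\cF$ is $\cP$-free. For (A2), add a set $X$ to $\cF$ and consider a copy of $\cP$ that uses it. According to whether $X$ is in the $\cQ_1$ part, the $\cA_k$ part or the $\cQ_2$ part, it lies in $\cU^+$, is central, or lies in $\cL^-$.

For an admissible pair we define
$$\cG=\cF\cap(\cU\setminus\cU^+)\qquad\text{and}\qquad\cE=2^{[n]}\setminus(\cU\cup\cL^-).$$
The family $\cG$ is the part of $\cF$ assigned to the layer, and we call the sets of $\cE$ \textit{defective}. Note that $\cF\cap\cU\cap\cL\subseteq\cG$, and that $\cE\subseteq\cF$ by (A2).

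\begin{lemma}\label{extremal}
Let $(\cU,\cL)$ be admissible.
\begin{enumerate}[label=(\roman*),noitemsep]
\item Every minimal set of $\cU$ is in $\cG$, and every maximal set of $\cL$ is in $\cF$.
\item Every minimal set of $\cU^+$ is the union of a $k$-antichain of $\cF\setminus\cU^+$ whose intersection is in $\cU$. Every maximal set of $\cL^-$ is the intersection of a $k$-antichain of $\cF\setminus\cL^-$ whose union is in $\cL$.
\end{enumerate}
\end{lemma}
\begin{proof}
A set that is central or lies in $\cU^+$ properly contains a set of $\cU$, so it is not minimal in $\cU$. Since $\cU\cap\cL^-=\emptyset$, condition (A2) now puts every minimal set of $\cU$ in $\cF\setminus\cU^+$.

If $X$ is minimal in $\cU^+$, then the union of an antichain witnessing $X\in\cU^+$ is itself in $\cU^+$, and so equals $X$. The members of this antichain are proper subsets of $X$, hence outside $\cU^+$. The statements about $\cL$ and $\cL^-$ are symmetric.
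\end{proof}

The next lemma adapts an argument at the end of Section 2 of \cite{gluing}, which deals with the top and bottom summands of a linear sum.

\begin{lemma}\label{nodefect}
If $(\cU,\cL)$ is admissible and $\cE=\emptyset$, then $\cG$ is $\cD_k$-saturated.
\end{lemma}
\begin{proof}
A copy of $\cD_k$ in $\cG$ would have its bottom in $\cU$, and hence its top in $\cU^+$. So $\cG$ is $\cD_k$-free. Now let $X\notin\cG$.

Suppose that $X\in\cU^+$. By Lemma~\ref{extremal}(ii), $X$ contains the union of a $k$-antichain of $\cG$ whose intersection is in $\cU$. This intersection contains a minimal set of $\cU$, which is in $\cG$. Thus $X$ is the top of a copy of $\cD_k$.

Suppose that $X\notin\cU$, so that $X\in\cL^-$. By Lemma~\ref{extremal}(ii), $X$ is contained in the intersection of a $k$-antichain of $\cF\setminus\cL^-$ whose union is in $\cL$. As $\cE=\emptyset$, the members of this antichain are in $\cU$. Together with a maximal set of $\cL$ containing their union, they lie in $\cF\cap\cU\cap\cL\subseteq\cG$. Thus $X$ is the bottom of a copy of $\cD_k$.

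Finally, suppose that $X\in\cU\setminus\cU^+$. Then $X\notin\cF$, so $X$ is central. The other members of its antichain are in $\cF\cap\cU\cap\cL$. A minimal set of $\cU$ below the antichain and a maximal set of $\cL$ above it complete a copy of $\cD_k$ in $\cG\cup\{X\}$.
\end{proof}

\begin{corollary}\label{reduction}
For all posets $\cQ_1,\cQ_2$ and all $k\geq2$ we have $\sat(n,\cQ_1*\cA_k*\cQ_2)\geq\sat(n,\cD_k)$.
\end{corollary}
\begin{proof}
Start with the natural pair and enlarge $\cU$ to $2^{[n]}\setminus\cL^-$. Then (A1) holds by the definition of $\cL^-$, and (A2) is preserved when $\cU$ grows. The new pair has no defective sets, so Lemma~\ref{nodefect} applies.
\end{proof}

This enlargement cannot be used for several layers at once, because it may take sets that are already assigned to lower layers. That is why Section 4 is needed.

\section{Preliminary lemmas}
In this section $k\geq2$ and $\cG\subseteq2^{[n]}$ is an arbitrary $\cD_k$-saturated family. We begin by locating a new set in the copy that it creates.

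\begin{lemma}\label{roles}
Let $X\notin\cG$, and consider a copy of $\cD_k$ in $\cG\cup\{X\}$. If $X$ contains no member of $\cG$, then it is the bottom. If $X$ is contained in no member, then it is the top. Otherwise it is a middle set.
\end{lemma}
\begin{proof}
The first two statements are immediate. If $X$ were the bottom and contained a member of $\cG$, that member could replace it, giving a copy inside $\cG$. The same applies to the top.
\end{proof}

The following argument appears for the diamond in \cite{minimal,exact}, and in a related form in \cite[Section 3]{sums}.

\begin{lemma}\label{edge}
If $x\in[n]$ lies in no minimal member of $\cG$, then there is $Y\in\cG$ with $x\notin Y$ and $Y+x\in\cG$.
\end{lemma}
\begin{proof}
Let $M$ be a minimal member of $\cG$. We first show that $M+x$ is contained in a member. Otherwise it is the top of a copy of $\cD_k$, whose bottom we may take to be a minimal member. This bottom avoids $x$, so it equals $M$. But no set lies strictly between $M$ and $M+x$.

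We may therefore choose $Y\in\cG$ maximal subject to $x\notin Y$ and $Y+x$ being contained in a member. Suppose that $Y+x\notin\cG$. Then $Y+x$ is a middle set of a copy of $\cD_k$, say with top $N$. We may again take the bottom to be a minimal member, and then it is a subset of $Y$. Replacing $Y+x$ by $Y$ does not give a copy, so $Y$ is comparable or equal to another middle set $Y'$. As $Y'$ and $Y+x$ are incomparable, we get $Y\subsetneq Y'$ and $x\notin Y'$. Since $Y'+x\subseteq N$, this contradicts the choice of $Y$.
\end{proof}

For $w\in\mathbb R^n$ and $X\subseteq[n]$, write $w(X)=\sum_{x\in X}w_x$.

\begin{lemma}\label{weights}
Suppose that $w(Y)$ takes the same value for all $Y\in\cG$. Then $w_x=0$ for every $x$ that lies in a minimal member of $\cG$.
\end{lemma}
\begin{proof}
Let $c$ be the common value. Put $H^+=\{x:w_x>0\}$, $H^-=\{x:w_x<0\}$ and $H=H^+\cup H^-$.

Suppose that $c>0$. Then $[n]\setminus H^+$ contains no member of $\cG$, so it is the bottom of a copy of $\cD_k$. The top of this copy is obtained from a middle set by adding elements of $H^+$, so these two members have different weights, a contradiction. By considering $-w$ as well, we get $c=0$. The complements of the members of $\cG$ also form a $\cD_k$-saturated family on which $w$ is constant. Hence $w(Y)=w([n]\setminus Y)=0$ for all $Y\in\cG$. It follows that
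\begin{enumerate}[label=(\alph*),noitemsep]
\item a member of $\cG$ that avoids $H^-$ avoids $H$, and
\item a member of $\cG$ that contains $H^+$ contains $H$.
\end{enumerate}

Let $M$ be a minimal member, and put $X=(M\setminus H)\cup H^+$. Suppose that $X$ contains no member, and let $K\supseteq X$ be maximal with this property. Then $K$ is the bottom of a copy of $\cD_k$. The intersection of the middle sets contains no member, as $\cG$ is $\cD_k$-free, so it equals $K$. By (b), each middle set contains $H$. Thus $K\supseteq X\cup H\supseteq M$, a contradiction.

So $X$ contains a member of $\cG$. By (a), this member is a subset of $M\setminus H$. The minimality of $M$ gives $M\cap H=\emptyset$.
\end{proof}

For $k=2$ the conclusion below is the lower bound of \cite{exact}, which is proved there by a different method.

\begin{proposition}\label{rank}
Every $\cD_k$-saturated family $\cG\subseteq2^{[n]}$ has at least $n+1$ members.
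\end{proposition}
\begin{proof}
The family is non-empty, and asking $w$ to be constant on it imposes $|\cG|-1$ homogeneous linear equations. If $|\cG|\leq n$, there is a solution with $w_x\neq0$ for some $x$. By Lemmas~\ref{weights} and~\ref{edge}, there is $Y\in\cG$ with $x\notin Y$ and $Y+x\in\cG$. These two members have different weights, a contradiction.
\end{proof}

\section{Further analysis of saturated families}
We return to the setting of Section 2. Let $(\cU,\cL)$ be the natural pair, and assume throughout this section that $\cE\neq\emptyset$. We will count members of $\cG$ around one defective set, much as members are counted around extremal sets in \cite[Section 4]{sums}.

We choose this set by the usual halving argument. Start with all defective sets of maximum size. While at least two sets remain, pick an element that lies in some but not all of them, and keep the smaller of the two classes it determines. This ends with one set $Z$ and a set $C$ of at most $\log|\cF|$ picked elements. Every other defective set of size $|Z|$ differs from $Z$ at some element of $C$.

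Call $y\in Z$ \textit{good} if there is $W\in\cF\cap\cU$ such that $Z\setminus W=\{y\}$ and $W$ is a proper subset of a set in $\cL$. The other elements of $Z$ are \textit{bad}. Let $\beta$ be the number of bad elements.

\begin{lemma}\label{count}
We have $|\cG|\geq n-\beta$.
\end{lemma}
\begin{proof}
Let $x\notin Z$. The set $Z+x$ is too large to be defective, and it is not in $\cL^-$ because $Z$ is not. Hence $Z+x\in\cU$. We define $X_x\in\cG$ as follows.
\begin{enumerate}[label=(\alph*),noitemsep]
\item If $Z+x\in\cL\cap\cF$, let $X_x=Z+x$.
\item If $Z+x\in\cL\setminus\cF$, then $Z+x$ is central by (A2). Fix an antichain witnessing this, and let $X_x$ be a minimal set of $\cU$ contained in its intersection.
\item If $Z+x\notin\cL$, let $X_x$ be any minimal set of $\cU$ contained in $Z+x$.
\end{enumerate}
As $Z\notin\cU$, we have $X_x\setminus Z=\{x\}$ in each case. In particular these $n-|Z|$ sets are distinct.

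It remains to find, for each good $y$, a set $W_y\in\cG$ with $Z\setminus W_y=\{y\}$ that is not one of the sets $X_x$. Let $W$ witness that $y$ is good. Then $W\in\cF\cap\cU\cap\cL\subseteq\cG$, so we may take $W_y=W$ unless $W=X_x$ for some $x$. In that event $W=Z-y+x$, and $X_x$ comes from (b) or (c).

In case (b), let $W_y$ be a member of the fixed antichain other than $Z+x$. It contains $W$ and is incomparable with $W+y$, so $W_y\supsetneq W$ and $y\notin W_y$. In case (c), let $W_y$ be a maximal set of $\cL$ containing $W$. Then $W_y\supsetneq W$ by the definition of a good element, and $y\notin W_y$ because $W+y\notin\cL$. In both cases $W_y\in\cF\cap\cU\cap\cL$, $Z\setminus W_y=\{y\}$ and $|W_y\setminus Z|\geq2$, as required.
\end{proof}

The next two lemmas show that many bad elements would produce quadratically many members of $\cF$.

\begin{lemma}\label{neighbour}
For every bad $y$ there is a defective set $Z_y$ with $Z\setminus Z_y=\{y\}$.
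\end{lemma}
\begin{proof}
We are done if $Z-y$ is defective. Otherwise, since $Z-y\notin\cU$, it is contained in a maximal set $K$ of $\cL^-$. As $Z\notin\cL^-$, we have $y\notin K$. By Lemma~\ref{extremal}(ii), $K$ is the intersection of a $k$-antichain of $\cF\setminus\cL^-$ whose union is in $\cL$. Some member $Z_y$ of this antichain avoids $y$, and then $Z\setminus Z_y=\{y\}$. Since $y$ is bad, $Z_y\notin\cU$. So $Z_y$ is defective.
\end{proof}

Fix such a set $Z_y$ for each bad $y$.

\begin{lemma}\label{pairs}
If $y$ and $y'$ are distinct bad elements with $Z_y\setminus Z=Z_{y'}\setminus Z$, then there is $V\in\cF$ with $Z\setminus V=\{y,y'\}$.
\end{lemma}
\begin{proof}
Put $I=Z_y\cap Z_{y'}$. Then $Z\setminus I=\{y,y'\}$, $I+y'=Z_y$ and $I+y=Z_{y'}$. We may assume that $I\notin\cF$. Since $I\notin\cU$ and $\cE\subseteq\cF$, the set $I$ is contained in a maximal set $K$ of $\cL^-$. Neither $Z_y$ nor $Z_{y'}$ is in $\cL^-$, so $Z\setminus K=\{y,y'\}$. We may therefore also assume that $K\notin\cF$.

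Take a copy of $\cP$ in $\cF\cup\{K\}$. Since $K\in\cL^-$, we have $K\notin\cU$, so $K$ is in the $\cQ_2$ part. The $\cA_k$ part is then an antichain of $\cF$ whose union is in $\cL$. Its intersection is in $\cL^-$ and contains $K$, so it equals $K$. In particular, every set of the $\cQ_2$ part is a subset of $K$.

Choose $V$ in the $\cA_k$ part with $y\notin V$. Replacing $K$ by $V$ in the $\cQ_2$ part gives a copy of $\cQ_2$ in $\cF$ consisting of subsets of $V$. Thus $V\in\cF\cap\cU$, and $V$ is a proper subset of a set in $\cL$. As $y$ is bad, $Z\setminus V\neq\{y\}$. Since $V\supseteq K$, this leaves only $Z\setminus V=\{y,y'\}$.
\end{proof}

\begin{proposition}\label{defect}
If the natural pair has a defective set, then $|\cG|\geq n-4\sqrt{|\cF|\log(2|\cF|)}$.
\end{proposition}
\begin{proof}
Put $f=|\cF|$ and $\ell=\log(2f)$, so that $|C|+1\leq\ell\leq f$. Let $y\notin C$ be bad. Since $|Z_y|\leq|Z|$, either $Z_y=Z-y$ or $Z_y=Z-y+x$ for some $x\notin Z$. In the second case $x\in C$, by the choice of $Z$.

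Hence grouping the bad elements outside $C$ according to $Z_y\setminus Z$ gives at most $\ell$ non-empty classes. If their sizes are $b_1,b_2,\dots$, then Lemma~\ref{pairs} gives $\sum_i\binom{b_i}{2}\leq f$, and so $\sum_i(b_i-1)^2\leq2f$. By the Cauchy--Schwarz inequality,
$$\beta\leq|C|+\ell+\sum_i(b_i-1)\leq2\ell+\sqrt{2f\ell}\leq4\sqrt{f\ell}.$$
The result now follows from Lemma~\ref{count}.
\end{proof}

\section{Proof of the main result}
We now apply the preceding sections to every layer of the poset.

\begin{theorem}\label{main}
Let $n,r\geq1$, and let $\cP$ be a poset with $r$ antichain layers. Then
$$\sat(n,\cP)\geq rn-4r\sqrt{rn\log(2rn)}.$$
If $r=1$, then in fact $\sat(n,\cP)\geq n+1$.
\end{theorem}
\begin{proof}
The last statement follows from Corollary~\ref{reduction} and Proposition~\ref{rank}. For the first, write $\cP$ as in \eqref{form} and let $\cF$ be $\cP$-saturated. We may assume that $|\cF|<rn$.

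For $j\in[r]$, regard $\cP$ as $\cQ_1*\cA_{k_j}*\cQ_2$, where $\cQ_1$ and $\cQ_2$ are the parts above and below the $j$th layer. Let $(\cU_j,\cL_j)$ be the natural pair, and let $\cG_j=\cF\cap(\cU_j\setminus\cU_j^+)$. If $i<j$, then the part of $\cP$ below the $j$th layer includes the $i$th layer and everything below it. Hence $\cU_j\subseteq\cU_i^+$, and so $\cG_1,\dots,\cG_r$ are pairwise disjoint.

If $(\cU_j,\cL_j)$ has no defective set, then $|\cG_j|\geq n+1$ by Lemma~\ref{nodefect} and Proposition~\ref{rank}. Otherwise Proposition~\ref{defect} applies. In both cases $|\cG_j|\geq n-4\sqrt{rn\log(2rn)}$, and summing over $j$ finishes the proof.
\end{proof}

\section{Saturation for sums of diamonds}
Let $\cD_2^{(r)}$ be the linear sum of $r$ diamonds. It has $r$ antichain layers, and it shows that Theorem~\ref{main} has the right order of growth in $r$.

\begin{theorem}\label{upper}
For every $r\geq2$ we have $\sat(n,\cD_2^{(r)})\leq(4r-6)n+O_r(1)$.
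\end{theorem}

The poset $\cD_2^{(r)}$ is complete multipartite, and such posets are considered in \cite[Section 6]{sums}. The argument there splits a saturated family into $2^{|\cP|-1}$ classes and bounds each by $O(n)$. Adding these bounds gives a coefficient exponential in $|\cP|$. (The last line of that proof has one term per layer rather than one per class.) We therefore need a different construction.

We will stack $r$ diamond-saturated families and separate them by maximal antichains of bounded size. Such antichains, whose members each contain or avoid one large set $H$, are familiar from the work of Morrison, Noel and Scott \cite{mns} on saturated Sperner systems.

\begin{lemma}\label{stack}
Let $\cF_1,\dots,\cF_r\subseteq2^{[n]}$ be diamond-saturated, and let $\cS_1,\dots,\cS_{r-1}$ be maximal antichains in $2^{[n]}$. Suppose that, for each $j<r$, every member of $\cF_j$ is properly contained in a member of $\cS_j$, and every member of $\cF_{j+1}$ properly contains a member of $\cS_j$. Then the union $\cF$ of all these families is $\cD_2^{(r)}$-saturated.
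\end{lemma}
\begin{proof}
Let $S\in\cS_j$. Since $\cS_j$ is an antichain, $S$ is contained in no member of $\cF_j$ and contains no member of $\cF_{j+1}$. By Lemma~\ref{roles}, $S$ is the top of a diamond whose other sets are in $\cF_j$, and the bottom of one whose other sets are in $\cF_{j+1}$. By induction, $S$ is the greatest set of a copy of $\cD_2^{(j)}$ in $\cF$, and the least set of a copy of $\cD_2^{(r-j)}$ in $\cF$.

List the families in the order $\cF_1,\cS_1,\cF_2,\dots,\cS_{r-1},\cF_r$. Each member of a family properly contains a member of the previous family and is properly contained in a member of the next, whenever these families exist. It follows that a member of a later family is never a subset of a member of an earlier one. Indeed, extending such an inclusion downwards and upwards would give a proper inclusion within some $\cS_j$.

Suppose that $\cF$ has a copy of $\cD_2^{(r)}$, and number its diamonds from below. Assume that the bottom of the $j$th diamond is in $\cF_j$ or a later family, as is the case for $j=1$. Its top must then be in a family later than $\cF_j$, since $\cF_j$ is diamond-free. For $j<r$, this puts the bottom of the next diamond in $\cF_{j+1}$ or later. For $j=r$ it is a contradiction.

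Now let $X\notin\cF$. It is comparable with a member of each $\cS_j$. Let $j$ be the least index such that $X$ is below a member of $\cS_j$, with $j=r$ if there is none. If $j>1$, then $X$ is above a member of $\cS_{j-1}$. Take a diamond in $\cF_j\cup\{X\}$. Its bottom properly contains a member of $\cS_{j-1}$ if $j>1$, and its top is properly contained in a member of $\cS_j$ if $j<r$. By the first paragraph, it extends to a copy of $\cD_2^{(r)}$.
\end{proof}

To use this lemma we need small diamond-saturated families in prescribed regions of the cube. The regions will be described by up-sets of the following kind.

Let $A=W_1\cup\dots\cup W_p$ be a partition into blocks, and write $W_{\leq i}=W_1\cup\dots\cup W_i$, with $W_{\leq0}=\emptyset$. Let $t_1,\dots,t_p$ be integers with
\begin{equation}\label{thresholds}
|W_{\leq i-1}|+3\leq t_i\leq|W_i|-2.
\end{equation}
Say that $W_i$ is \textit{heavy} for a set $a\subseteq A$ if $|a\cap W_{\leq i}|\geq t_i$. A family $\cI\subseteq2^A$ with $\emptyset\notin\cI$ and $A\in\cI$ is \textit{stepped} if, for some such blocks and thresholds, membership of $a$ in $\cI$ is an increasing function of the set of blocks heavy for $a$. In particular, $\cI$ is an up-set. The dual up-set $\cI^*=\{a\subseteq A:A\setminus a\notin\cI\}$ is then also stepped, because the thresholds $|W_{\leq i}|-t_i+1$ again satisfy \eqref{thresholds}.

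\begin{lemma}\label{stepped}
Let $\cI\subseteq2^A$ be stepped. There is a family $\cZ\subseteq2^A\setminus\cI$, all of whose members have size at least $2$, such that
\begin{enumerate}[label=(\roman*),noitemsep]
\item every minimal set $M$ of $\cI$ has at least three elements $z$ with $M-z\in\cZ$, and
\item for every $K\in2^A\setminus\cI$, the members of $\cZ$ contained in $K$ form a chain.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $M$ be minimal in $\cI$, and let $W_i$ be the last block that it meets. For each $z\in M\cap W_i$, put $M-z$ in $\cZ$. By \eqref{thresholds}, no block after $W_i$ is heavy for $M$. Removing $z$ does not affect the blocks before $W_i$, so it must stop $W_i$ from being heavy. Hence $|M|=t_i$ and $|M\cap W_i|\geq3$, which gives (i).

Suppose that $M-z\subseteq K\notin\cI$. Then $W_i$ is not heavy for $K$, since otherwise every block heavy for $M$ would be heavy for $K$. Thus $|K\cap W_{\leq i}|\leq t_i-1$, and so $M-z=K\cap W_{\leq i}$. The sets of this form are nested, which gives (ii).
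\end{proof}

Now partition the ground set into $A$, $B$ and $H$, and label it so that $H=[h]$, where $h\geq2$. We write a set as a triple $(a,b,X)$ of its intersections with $A$, $B$ and $H$. Given stepped up-sets $\cI\subseteq2^A$ and $\cJ\subseteq2^B$, call $(a,b,X)$ \textit{mixed} if exactly one of $a\in\cI$ and $b\in\cJ$ holds.

\begin{lemma}\label{layer}
There is a diamond-saturated family that consists of mixed sets and has size at most $4h+2^{|A|+|B|+1}$.
\end{lemma}
\begin{proof}
Fix a minimal set $T$ of $\cI$, and let $\cZ$ be given by Lemma~\ref{stepped} applied to $\cJ$. Below, $M$ ranges over the minimal sets of $\cI$, and $K$ over the maximal sets of $2^B\setminus\cJ$. Let $\cG$ consist of the following sets:
\begin{enumerate}[label=(\arabic*),noitemsep]
\item $(M,\emptyset,\emptyset)$ for $M\neq T$, and $(T,\{z\},\emptyset)$ for $z\in B$;
\item $(M,Z,\emptyset)$ for $Z\in\cZ$;
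\item $(A,K,\emptyset)$ and $(A,K,H)$;
\item $(T,\emptyset,\{i\})$ and $(T,\emptyset,[i])$ for $i\in H$.
\end{enumerate}
The sets of $\cJ$ have size at least $3$, so every member $(a,b,X)$ of $\cG$ has $a\in\cI$ and $b\notin\cJ$. Note that $(T,\emptyset,\emptyset)\notin\cG$.

\begin{claim}
The family $\cG$ is diamond-free.
\end{claim}
\begin{proof}
Suppose that it has a diamond. The sets of type (1) and the sets $(T,\emptyset,\{i\})$ are minimal in $\cG$, and the sets $(A,K,H)$ are maximal. So each middle set is of type (2), or has the form $(A,K,\emptyset)$ or $(T,\emptyset,[i])$.

If one middle set is $(T,\emptyset,[i])$, then the bottom is of type (4). The other middle set then meets $H$, so it is $(T,\emptyset,[i'])$ for some $i'$, and the two are comparable.

Otherwise, choose $K$ containing the second coordinate of the top. A middle set of type (3) must be $(A,K,\emptyset)$. A middle set $(M,Z,\emptyset)$ of type (2) has $Z\subseteq K$, and $M$ equals the first coordinate of the bottom, by minimality. By Lemma~\ref{stepped}(ii), all these candidates lie on one chain, a contradiction.
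\end{proof}

\begin{claim}
Let $Y=(a,b,X)\notin\cG$ with $a\in\cI$. If $b\in\cJ$ or $X\notin\{\emptyset,H\}$, then $\cG\cup\{Y\}$ has a diamond.
\end{claim}
\begin{proof}
Choose a minimal set $M$ of $\cI$ with $M\subseteq a$. Suppose first that $b\in\cJ$. Choose a minimal set $N\subseteq b$ of $\cJ$, and distinct $z_1,z_2,z_3\in N$ with $N-z_1,N-z_2\in\cZ$. Then $Y$ is the top of a diamond with middle sets $(M,N-z_1,\emptyset)$ and $(M,N-z_2,\emptyset)$. Its bottom is $(M,\emptyset,\emptyset)$ if $M\neq T$, and $(T,\{z_3\},\emptyset)$ otherwise.

Now suppose that $b\notin\cJ$ and $X\notin\{\emptyset,H\}$. Choose $K\supseteq b$, and let $x=\min X$. In each of the following cases, $Y$ is a middle set of a diamond with top $(A,K,H)$.
\begin{itemize}[noitemsep]
\item If $T\not\subseteq a$, then $M\neq T$. The other middle set is $(A,K,\emptyset)$ and the bottom is $(M,\emptyset,\emptyset)$.
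\item If $T\subseteq a$ and $(a,b)\neq(T,\emptyset)$, the other middle set is $(T,\emptyset,H)$ and the bottom is $(T,\emptyset,\{x\})$.
\item If $(a,b)=(T,\emptyset)$, then $X$ is neither a singleton nor an initial segment. The other middle set is $(T,\emptyset,[\max X-1])$ and the bottom is $(T,\emptyset,\{x\})$.\qedhere
\end{itemize}
\end{proof}

Carry out the same construction for $\cI^*$ and $\cJ^*$, and let $\cG'$ consist of the complements of the resulting sets. Then $\cG'$ is diamond-free, and its members $(a,b,X)$ have $a\notin\cI$ and $b\in\cJ$. By Claim 2, a set $(a,b,X)\notin\cG'$ with $a\notin\cI$ creates a diamond with $\cG'$ whenever $b\notin\cJ$ or $X\notin\{\emptyset,H\}$.

No member of $\cG$ is comparable with a member of $\cG'$, so $\cG\cup\cG'$ is diamond-free. Extend it to a diamond-saturated family. By the above, each added set is mixed and has $X\in\{\emptyset,H\}$. There are $2^{|A|+|B|+1}$ sets with $X\in\{\emptyset,H\}$ in total, and $\cG\cup\cG'$ has at most $4h$ other members.
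\end{proof}

It remains to choose $r-2$ regions of mixed sets lying one above another.

\begin{proof}[Proof of Theorem~\ref{upper}]
Order the words $v\in\{0,1\}^r$ arbitrarily. Define disjoint blocks $V_v$ in this order by
$$u_v=3+\sum_{v'\text{ before }v}|V_{v'}|,\qquad|V_v|=2ru_v.$$
The size of their union $V$ depends only on $r$. Let $n\geq|V|+2$, regard $V$ as a subset of $[n]$, and put $H=[n]\setminus V$. We denote concatenation of words by juxtaposition.

For $1\leq j\leq r-1$, let $\cW_j$ be the up-set of those $a\subseteq V$ for which there is $\sigma\in\{0,1\}^{r-j}$ such that
$$|a\cap V_{\pi\sigma}|\geq(2j+1)u_{\pi\sigma}\quad\text{for all }\pi\in\{0,1\}^j.$$
Let $\cS_j$ consist of the minimal sets of $\cW_j$, together with the sets $K\cup H$ for $K$ maximal in $2^V\setminus\cW_j$. This is an antichain, and every subset of $[n]$ is comparable or equal to one of its members, so it is a maximal antichain. If $X\cap V$ is a non-minimal set of $\cW_j$, then $X$ properly contains a member of $\cS_j$. If $X\cap V$ is a non-maximal set of $2^V\setminus\cW_j$, then $X$ is properly contained in a member of $\cS_j$.

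Let $\cF_1$ consist of the sets of size at most $1$, and $\cF_r$ of the sets of size at least $n-1$. Both are diamond-saturated. No set of size at most $2$ is in $\cW_1$, and every subset of $V$ missing at most two elements is in $\cW_{r-1}$. So these two families meet the conditions of Lemma~\ref{stack}.

Now let $2\leq j\leq r-1$. Let $A$ and $B$ be the unions of the blocks $V_v$ with $v_j=0$ and $v_j=1$ respectively. Within each of $A$ and $B$, keep the order of the blocks and give $V_v$ the threshold $2ju_v$. These thresholds satisfy \eqref{thresholds}. Let $\cI$ consist of those $a\subseteq A$ for which there is $\sigma\in\{0,1\}^{r-j}$ such that $V_{\pi0\sigma}$ is heavy for $a$ for all $\pi\in\{0,1\}^{j-1}$. Define $\cJ\subseteq2^B$ in the same way using the blocks $V_{\pi1\sigma}$. Both up-sets are stepped. Let $\cF_j$ be the family given by Lemma~\ref{layer}.

Take $X\in\cF_j$, and suppose that $X\cap A\in\cI$ and $X\cap B\notin\cJ$, the other case being symmetric. There is $\sigma$ such that every word $v=\pi0\sigma$ satisfies
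$$|X\cap V_v|\geq2ju_v-(u_v-3)=(2j-1)u_v+3.$$
So $X\cap V$ is in $\cW_{j-1}$, and remains there after any one element is removed. Also, for every $\sigma$ there is a word $v=\pi1\sigma$ with $|X\cap V_v|<2ju_v$. So $X\cap V$ is outside $\cW_j$, and remains outside after any one element is added. Thus $X$ lies strictly between a member of $\cS_{j-1}$ and a member of $\cS_j$.

Lemma~\ref{stack} now gives a $\cD_2^{(r)}$-saturated family of size at most
\[
2(n+1)+(r-2)\big(4n+2^{|V|+1}\big)+(r-1)2^{|V|}=(4r-6)n+O_r(1).\qedhere
\]
\end{proof}

\section{Further remarks}
Let $c_r$ be the infimum of $\liminf_{n\to\infty}\sat(n,\cP)/n$ over all posets $\cP$ with $r$ antichain layers. The diamond gives $c_1=1$, and Theorems~\ref{main} and~\ref{upper} give the following.

\begin{corollary}
For every $r\geq2$ we have $r\leq c_r\leq4r-6$. In particular, $c_r=\Theta(r)$ and $c_2=2$.
\end{corollary}

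We have not determined $c_r$ for any $r\geq3$. The gap comes from the inner layers, each of which costs about $4n$ in our construction and only about $n$ in the lower bound. To narrow it, one would want better bounds for $\cD_k$-saturated families that contain neither $\emptyset$ nor $[n]$.

The error term in Theorem~\ref{main} comes only from defective sets. If no layer has one, the proof gives $|\cF|\geq r(n+1)$. We do not know whether $\sat(n,\cP)\geq r(n+1)$ holds for every poset with $r$ antichain layers once $n$ is large.

\end{document}
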